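\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\title{A Sum Rule For General Gauge Field Theory\\ And Its Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electroweak theories with an arbitrary compact gauge group and an arbitrary
gauge boson mass matrix are studied at tree level. The terms proportional to
$s$ in the longitudinal amplitudes for $W^+W^-\to ZZ$ and backward
$W^+W^-\to W^+W^-$ are added over all species of massive gauge bosons. If
there is no Higgs particle, the total is a sum of squares. If the neutrino
has only negatively charged partners, this total is at least $s/(\rho v^2)$,
where $v$ and $\rho$ are the usual low-energy parameters. The inequality is
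sharp. It follows that the high-energy amplitudes of such a theory with $d$
massive gauge bosons reach the unitarity limit at or below
$4\sqrt{\pi\rho d}\,v$. The power of $d$ is optimal. As an application, the
uniform linear moose is proved to have the highest cutoff among all $SU(2)$
mass terms with non-negative links, and models with negative links are
constructed which exceed it.
\end{abstract}

\section{Introduction}

The gauge bosons of Yang-Mills theory [1] are massless. In 1998 Wu [2]
proposed to attach two sets of gauge fields to one gauge symmetry. One
combination of them can then have a gauge invariant mass. He argued that the
theory has good high-energy behaviour, and used it to build an electroweak
model with no Higgs particle. A Higgs particle has since been found [3]. The
question behind the proposal still arises for every theory of massive vector
bosons. To what extent can additional gauge fields do the work of a Higgs
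particle?

They cannot do all of it. With finitely many non-Abelian massive vector
fields and no scalars, some tree amplitude grows with energy [4]; see [5] for
a recent complete treatment. These theorems do not bound the size of the
growth, and additional vector bosons do postpone the loss of unitarity [6].
The quantitative results known to us concern particular models. With $W$ and
$Z$ alone, the partial wave method [7] gives the cutoff
\begin{equation}
\Lambda_0=\sqrt{8\pi}\,v\simeq1.23\ {\rm TeV},\qquad v=(\sqrt2G_F)^{-1/2}.
\end{equation}
A linear moose, that is a chain of $SU(2)$ groups with $n$ links, reaches
$\sqrt n\,\Lambda_0$ at best [8]. One additional triplet with a general mass
term was analysed in [9]. Kahn and Thaler [10] showed that small nonlocal
terms lower the cutoff of a cyclic moose at fixed average mass, and left the
effect of large nonlocal terms open.

This paper treats all compact groups and all mass matrices together, with no
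custodial symmetry. Let $W_a^\pm$ $(a=1,\dots,n)$ be the massive charged
bosons, of any charges, and let $Z_c$ $(c=1,\dots,n_0)$ be the massive neutral
ones. Suppose that the neutrino couples only to massive gauge bosons and has
only negatively charged partners. We shall prove that, if there is no Higgs
particle, the leading high-energy terms of the longitudinal amplitudes satisfy
\begin{equation}\label{main1}
\sum_{a,c}\M(W_a^+W_a^-\to Z_cZ_c)
+\sum_{a,b}\M(W_a^+W_a^-\to W_b^+W_b^-)\Big|_{\rm backward}
\ \ge\ \frac{s}{\rho v^2},
\end{equation}
and that the cutoff defined by these leading terms satisfies
\begin{equation}\label{main2}
\Lambda^2\le\rho\,\Lambda_0^2\left(3n+\sqrt{n(n+2n_0)}\right).
\end{equation}
With only $W$ and $Z$, equality in \eqref{main1} is the low-energy theorem of
Chanowitz, Golden and Georgi [11]. Additional gauge bosons can thus spread the
growth over more channels, but they can never reduce its total. The familiar
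unitarity sum rules [12] are conditions for the growth to vanish, whereas
\eqref{main1} bounds the amount by which they must fail.

\section{The lagrangian of the general model}

Let $G$ be a compact group with Lie algebra $\g$, and let $A_\mu$ be a
$\g$-valued field with strength
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. Two
symmetric bilinear forms on $\g$ are needed. The first, $\beta$, is positive
definite and $G$-invariant, and contains the gauge couplings. The second,
$\langle\ ,\ \rangle$, is positive semidefinite and will be called the mass
form. Its null space is the Lie algebra $\h$ of a closed subgroup $H$, and it
is invariant under $H$. Otherwise it is arbitrary. In signature $(+---)$,
\begin{equation}\label{L}
{\cal L}=-\frac14\beta(F_{\mu\nu},F^{\mu\nu})
+\frac12\langle A_\mu,A^\mu\rangle
+i\bar\psi\gamma^\mu(\partial_\mu+A_\mu)\psi+{\cal L}_\phi .
\end{equation}
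The elements of $\g$ act on $\psi$ as anti-Hermitian matrices. The theory has
exact local $H$ symmetry. We allow real physical scalars $\phi_h$, with
\begin{equation}
{\cal L}_\phi=\sum_h\Big[\frac12(\partial\phi_h)^2-\frac12m_h^2\phi_h^2
+\phi_h\,\kappa_h(A_\mu,A^\mu)\Big]+\cdots ,
\end{equation}
where the $\kappa_h$ are real symmetric forms. The omitted terms contain
fermions or at least two scalars, and do not enter the tree amplitude of four
vectors. Spontaneously broken gauge theories and two-derivative gauged sigma
models have this form in unitary gauge.

The $SU(N)$ model of [2] is the case $G=SU(N)\times SU(N)$ with $H$ diagonal
and no scalars. In the notation of that paper the two components of the gauge
field are $-igA_\mu$ and $i\alpha gB_\mu$, and the mass form is proportional
to the square of their difference.

\section{Masses and low-energy couplings}

Let $\m$ be the $\beta$-orthogonal complement of $\h$. It is spanned by the
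massive fields, and $[\h,\m]\subset\m$. Subscripts $\m$ and $\h$ denote the
two components of an element of $\g$. All forms are extended
complex-bilinearly, and a bar denotes conjugation with respect to $\g$.

Let $Q\in\h$ generate electric charge, so that $X$ has charge $q$ when
$[Q,X]=iqX$. Choose mass eigenvectors $E_a$ of charges $q_a>0$ and real
neutral mass eigenvectors $Z_c$, normalized by the mass form:
\begin{equation}
\langle E_a,\bar E_b\rangle=\delta_{ab},\qquad
\langle Z_c,Z_{c'}\rangle=\delta_{cc'} .
\end{equation}
The $E_a,\bar E_a,Z_c$ form a basis of the complexification of $\m$, and
their other products vanish. The number of massive bosons is $d=2n+n_0$.

A constant scalar field changes the mass form by $2\phi_h\kappa_h$. Hence
\begin{equation}
\begin{split}
\gamma_h&\equiv\sum_a\kappa_h(E_a,\bar E_a)
=\frac{\partial}{\partial\phi_h}\ln\prod_aM_{W_a},\\
\eta_h&\equiv\sum_c\kappa_h(Z_c,Z_c)
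=\frac{\partial}{\partial\phi_h}\ln\prod_cM_{Z_c}.
\end{split}
\end{equation}
We say that the theory has {\em no Higgs particle} if every $\gamma_h$
vanishes. This covers theories with no scalars, and also theories with
arbitrary charged scalars.

Let $\nu$ and $e$ be the unit vectors of the fermion representation which
describe the left-handed neutrino and electron. Our assumption on the
neutrino is
\begin{equation}\label{nu}
\h\,\nu=0,\qquad E_a\nu=0\quad(a=1,\dots,n).
\end{equation}
The second condition says that no gauge boson turns $\nu$ into a positively
charged fermion. Both hold in the standard model, in left-right models and in
the usual moose models.

At low energy, the exchange of all massive gauge bosons gives the terms
\begin{equation}
-\frac{2}{v^2}(\bar\nu_L\gamma^\mu e_L)(\bar e_L\gamma_\mu\nu_L)
-\frac{\rho}{2v^2}(\bar\nu_L\gamma^\mu\nu_L)(\bar\nu_L\gamma_\mu\nu_L),
\end{equation}
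which define $v$ and $\rho$. Eliminating the massive fields from \eqref{L} at
zero momentum, we find
\begin{equation}\label{vrho}
\frac2{v^2}=\sum_a|e^\dagger\bar E_a\nu|^2,\qquad
\frac\rho{v^2}=\sum_c|\nu^\dagger Z_c\nu|^2 .
\end{equation}

The following element of $\g$ will connect low and high energies:
\begin{equation}\label{Theta}
\Theta=-i\sum_a[E_a,\bar E_a].
\end{equation}
It is real and neutral. On fermions $E_a=-\bar E_a^\dagger$, so \eqref{nu} and
\eqref{vrho} give
\begin{equation}\label{step}
|\nu^\dagger\Theta\nu|
=\Big|\sum_a\big(\|\bar E_a\nu\|^2-\|E_a\nu\|^2\big)\Big|\ge\frac2{v^2}.
\end{equation}
Now $\Theta_\m=\sum_c\langle\Theta,Z_c\rangle Z_c$ and $\Theta_\h\nu=0$. By
the Cauchy-Schwarz inequality,
$|\nu^\dagger\Theta\nu|^2\le\langle\Theta,\Theta\rangle\,\rho/v^2$. Therefore
$\rho>0$ and
\begin{equation}\label{low}
\frac14\langle\Theta,\Theta\rangle\ge\frac1{\rho v^2}.
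\end{equation}

\section{The high-energy limit}

We use three standard results. The first is the equivalence theorem [4,13].
At fixed angle and large $s$, the tree amplitude of four longitudinal bosons
equals that of the corresponding Goldstone bosons at zero gauge coupling, up
to terms of order $s^0$. The Goldstone fields are restored by
$A_\mu\to U^{-1}(\partial_\mu+A_\mu)U$. They form a sigma model on $G/H$, whose
invariant metric is the mass form.

The second is the expression of sigma model amplitudes through the Riemann
tensor $R$ [14]. Our sign convention makes $R(X,Y,X,Y)$ positive on a sphere.
Including the three scalar exchange diagrams, the leading term for
$X_1X_2\to\bar X_3\bar X_4$ is
\begin{equation}\label{amp}
\M=sR_{1324}+tR_{1234}
-\sum_h\big(s\,\kappa_{h,12}\kappa_{h,34}+t\,\kappa_{h,13}\kappa_{h,24}
+u\,\kappa_{h,14}\kappa_{h,23}\big).
\end{equation}
Here a subscript $k$ stands for the argument $X_k$, $t=-s(1-\cos\theta)/2$ and
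$u=-s-t$. From now on $\M$ denotes this leading term. It is linear in
$\cos\theta$, and its forward and backward values are defined by continuity.

The third is Nomizu's formula for the curvature of a homogeneous space [15].
Define
\begin{equation}
\Gamma(X,Y,Z)=\frac12\Big(\langle[X,Y],Z\rangle-\langle[Y,Z],X\rangle
+\langle[Z,X],Y\rangle\Big),
\end{equation}
and for $X\in\g$ define an operator $N_X$ on $\m$ by
$\langle N_XY,Z\rangle=\Gamma(X,Y,Z)$. Then
\begin{equation}\label{R}
\begin{split}
R_{1234}&=\big\langle([N_{X_1},N_{X_2}]-N_{[X_1,X_2]})X_4,\,X_3\big\rangle\\
&=\langle N_{X_1}X_4,N_{X_2}X_3\rangle-\langle N_{X_2}X_4,N_{X_1}X_3\rangle
-\Gamma([X_1,X_2],X_4,X_3).
\end{split}
\end{equation}
The form $\Gamma$ is antisymmetric in its last two arguments, and vanishes
unless the three charges add to zero. It also satisfies
\begin{align}
\Gamma(X,Y,Z)-\Gamma(Y,X,Z)&=\langle[X,Y],Z\rangle,\label{tors}\\
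\Gamma(T,Y,Z)&=-\langle Y,[T,Z]\rangle\qquad(T\in\h).\label{iso}
\end{align}

Let $P_i$ run over the basis vectors of non-negative charge, that is over all
$E_b$ and all $Z_c$. Write the left side of \eqref{main1} as $s\Sigma$. It is
the sum of \eqref{amp} at $t=0$ with
$(X_1,X_2,X_3,X_4)=(E_a,\bar E_a,P_i,\bar P_i)$. The $ZZ$ amplitudes are
symmetric in $t$ and $u$, so they do not depend on the angle. Thus
\begin{equation}\label{Sig}
\Sigma=\sum_{a,i}R(E_a,P_i,\bar E_a,\bar P_i)
+\sum_{h,a,i}|\kappa_h(E_a,\bar P_i)|^2-\sum_h\gamma_h(\gamma_h+\eta_h).
\end{equation}
By \eqref{R}, the curvature sum is $S_1+S_2+S_3$, where
\begin{align}
S_1&=\sum_{a,i}\langle N_{E_a}\bar P_i,N_{P_i}\bar E_a\rangle,\\
S_2&=-\Big\langle\sum_iN_{P_i}\bar P_i,\ \sum_aN_{E_a}\bar E_a\Big\rangle,\\
S_3&=-\sum_{a,i}\Gamma([E_a,P_i],\bar P_i,\bar E_a).
\end{align}

Insert the complete basis $\{P_j,\bar E_b\}$ in $S_1$:
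\begin{equation}
S_1=\sum_{a,i,j}\Gamma(E_a,\bar P_i,P_j)\,\Gamma(P_i,\bar E_a,\bar P_j)
+\sum_{a,i,b}\Gamma(E_a,\bar P_i,\bar E_b)\,\Gamma(P_i,\bar E_a,E_b).
\end{equation}
In the first sum, charge conservation requires $q_i=q_a+q_j>0$, so $P_i$ is
one of the $E_b$. We rename $j$ as $i$ there. In the second sum we exchange
$a$ and $b$. Antisymmetry of $\Gamma$ then gives
\begin{equation}
S_1=\sum_{a,i,b}\big[\Gamma(E_a,P_i,\bar E_b)-\Gamma(P_i,E_a,\bar E_b)\big]\,
\Gamma(E_b,\bar P_i,\bar E_a).
\end{equation}
By \eqref{tors} the bracket is $\langle[E_a,P_i],\bar E_b\rangle$. Since
$[E_a,P_i]$ has positive charge,
$\sum_b\langle[E_a,P_i],\bar E_b\rangle E_b=[E_a,P_i]_\m$. So $S_1$ cancels
the whole $\m$ part of $S_3$, and there remains
\begin{equation}
\Delta\equiv S_1+S_3=-\sum_{a,i}\Gamma([E_a,P_i]_\h,\bar P_i,\bar E_a).
\end{equation}
This is zero if no massless gauge boson is charged. In general, let $T_r$ be a
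basis of the positively charged part of $\h$, with charges $q_r$ and
$\beta(T_r,\bar T_{r'})=\delta_{rr'}$. Put $Y_{ra}=[T_r,\bar E_a]$. Invariance
of $\beta$ gives $[E_a,P_i]_\h=\sum_r\beta(\bar Y_{ra},P_i)\,T_r$. Using
\eqref{iso},
\begin{equation}
\Delta=\sum_{r,a,i}\beta(\bar Y_{ra},P_i)\langle\bar P_i,Y_{ra}\rangle
=\sum_{r,a:\ q_r\ge q_a}\beta(\bar Y_{ra},Y_{ra})\ \ge0 ,
\end{equation}
because $Y\mapsto\sum_iP_i\langle\bar P_i,Y\rangle$ projects $\m$ on its part
of non-negative charge.

The two vectors in $S_2$ are neutral, so it suffices to pair them with a real
neutral $X$. Let $J$ be the map $Y\mapsto[X,Y]_\m$. It preserves the charged
and the neutral part of $\m$. From the definition of $\Gamma$,
\begin{equation}
\sum_a\Gamma(E_a,\bar E_a,X)=\frac i2\langle\Theta,X\rangle
+\frac12{\rm tr}_{\rm charged}J,\qquad
\sum_c\Gamma(Z_c,Z_c,X)={\rm tr}_{\rm neutral}J .
\end{equation}
The map $J$ is antisymmetric with respect to $\beta$, so both traces vanish.
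Hence
\begin{equation}\label{tr}
\sum_aN_{E_a}\bar E_a=\sum_iN_{P_i}\bar P_i=\frac i2\Theta_\m,\qquad
S_2=\frac14\langle\Theta,\Theta\rangle .
\end{equation}

We have obtained the sum rule
\begin{equation}\label{sumrule}
\boxed{\ \Sigma=\frac14\langle\Theta,\Theta\rangle+\Delta
+\sum_{h,a,i}|\kappa_h(E_a,\bar P_i)|^2-\sum_h\gamma_h(\gamma_h+\eta_h).\ }
\end{equation}
It holds for every theory \eqref{L}, with no assumption on the fermions. Only
its last term can be negative. Now use \eqref{low} and
$\sum_a\kappa_h(E_a,\bar E_a)^2\ge\gamma_h^2/n$. For every theory satisfying
\eqref{nu},
\begin{equation}\label{ineq}
\Sigma\ \ge\ \frac1{\rho v^2}
-\sum_h\gamma_h\Big[\Big(1-\frac1n\Big)\gamma_h+\eta_h\Big].
\end{equation}
If there is no Higgs particle, this is \eqref{main1}. If instead all growth is
to cancel, the sum over $h$ in \eqref{ineq} must be at least $1/(\rho v^2)$,
whatever the gauge group. The standard model has $n=\rho=1$ and
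$\gamma=\eta=1/v$, and gives equality.

The curvature part of \eqref{sumrule} has a classical relative. On a Hermitian
manifold, the difference between the scalar curvature and the $*$-scalar
curvature is the squared norm of the Lee form plus a divergence [16]. Here the
sign of the charge takes the place of the complex structure, and $\Theta$
takes the place of the Lee form. The calculation above also includes the
neutral directions and the massless charged fields.

\section{Up to what energy is the theory unitary}

Regard \eqref{amp} as an operator on two-particle states, that is on
$\m\otimes\m$, and write
\begin{equation}
\M(\theta)=32\pi\,(a_0+3a_1\cos\theta).
\end{equation}
The partial waves $a_0$ and $a_1$ are Hermitian and proportional to $s$. By
Bose symmetry, $a_0$ acts on symmetric tensors and $a_1$ on antisymmetric
tensors. As in [8,10], the cutoff is computed from the leading terms:
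$\Lambda$ is the largest $\sqrt s$ for which all eigenvalues of the partial
waves lie in $[-\frac12,\frac12]$.

By its definition, $s\Sigma$ is the matrix element of $\M(0)$ between the
states
\begin{equation}
\sum_aE_a\otimes\bar E_a\qquad{\rm and}\qquad\sum_i\bar P_i\otimes P_i .
\end{equation}
Their symmetric parts have squared norms $n/2$ and $n/2+n_0$. Their
antisymmetric parts both have squared norm $n/2$. At $s=\Lambda^2$ this gives
\begin{equation}\label{pw}
\Lambda^2\,\Sigma\le
16\pi\left[\sqrt{\frac n2\Big(\frac n2+n_0\Big)}+\frac{3n}2\right].
\end{equation}
Together with \eqref{main1}, this proves \eqref{main2}. Since
$3n+\sqrt{n(n+2n_0)}\le4n+n_0\le2d$, every theory which satisfies \eqref{nu}
and has no Higgs particle obeys
\begin{equation}\label{dbound}
\boxed{\ \Lambda\le4\sqrt{\pi\rho\,d}\;v\simeq1.75\sqrt{\rho\,d}\ {\rm TeV}.\ }
\end{equation}

Neutral bosons alone cannot raise the cutoff indefinitely. Suppose that there
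are no scalars and no massless charged gauge bosons. Consider the real neutral
$Z\in\m$ with $\langle[E_a,\bar E_b],Z\rangle=0$ for all $a,b$. They form a
subspace of codimension at most $n^2$ in the neutral part of $\m$. For such a
$Z$, split ${\rm ad}\,Z$ on the charged part into $J_s+J_a$, symmetric and
antisymmetric for the mass form. For charged $Y$ we then have $N_ZY=J_aY$ and
$N_YZ=-J_sY$. Let $Y_k$ be a real orthonormal basis of the charged part. By
\eqref{tr}, $\sum_kN_{Y_k}Y_k=0$, so \eqref{R} gives
\begin{equation}
2\sum_aR(E_a,Z,\bar E_a,Z)=\sum_kR(Y_k,Z,Y_k,Z)=-{\rm tr}\,J_s^2\le0 .
\end{equation}
The sum over $c$ in $\Sigma$ is the same in every orthonormal basis, and
leaving out these directions does not decrease it. In this case $n_0$ may
therefore be replaced by $\min(n_0,n^2)$ in \eqref{main2}.

We now return to [2]. In its $SU(N)$ model, $G/H$ is the group $SU(N)$ with a
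bi-invariant metric. A standard $SU(2)$ subgroup is a totally geodesic sphere
of radius $f$, where $f^2=4\mu^2/[g^2(1+\alpha^2)]$ and $\mu$ is the mass of
the field $C_\mu$. So \eqref{amp} gives
\begin{equation}
\M(C^1C^1\to C^2C^2)=\frac{g^2(1+\alpha^2)}{4\mu^2}\,s ,\qquad
\Lambda\le\sqrt{8\pi}\,f .
\end{equation}
No value of $\alpha$ removes the growth. The power counting argument of [2]
imposes a second gauge condition, on $C_\mu$. But the model has only one gauge
function per generator, and this is used up by the condition on the massless
field.

The electroweak model of [2] has additional massless gauge fields which couple
to the neutrino. If they are given masses, in any way that leaves only the
photon massless, then $n=2$ and $n_0=3$. In that case \eqref{main2} gives
$\Lambda\le\sqrt{10\rho}\,\Lambda_0$.

\section{Electroweak models with many sets of gauge fields}

We now show that \eqref{main1} is sharp and that the order of \eqref{main2} is
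attained. Take $G=SU(2)^n\times U(1)$ and no scalars. Put $\tau_k=-i\sigma_k$,
and write the gauge fields as $A^j=A^{jk}\tau_k$, $j=0,\dots,n$, where the
hypercharge field $A^n$ has only a third component. The leptons couple to
$A^0$ and $A^n$ in the standard way. The mass form is
\begin{equation}
\langle x\tau_k,y\tau_l\rangle=\delta_{kl}\,\E(x,y),\qquad
\E(x,y)=\sum_{i<j}w_{ij}(x_i-x_j)(y_i-y_j),
\end{equation}
where $x,y$ are real functions of the site $j$. The link weights $w_{ij}$ may
have either sign, provided $\E(x,x)>0$ for non-constant $x$. This extends the
mass term of [2] to $n+1$ sets of gauge fields. Here $n_0=n$.

Let $V$ be the space of functions with $x_n=0$, and let $x^{(a)}$ be an
$\E$-orthonormal basis of $V$. The space $G/H$ is the group $SU(2)^n$, with
Lie algebra $V\otimes su(2)$. The sums \eqref{vrho} and \eqref{Theta} do not
depend on the orthonormal basis, so we may use
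$E_a=x^{(a)}(\tau_1+i\tau_2)/\sqrt2$ and, modulo $Q$, $Z_a=x^{(a)}\tau_3$.
Then $\rho=1$ and
\begin{equation}\label{moose}
\frac1{v^2}=\sum_a\big(x_0^{(a)}\big)^2=\max_x\frac{(x_0-x_n)^2}{\E(x,x)},
\qquad \Sigma=\E(\zeta,\zeta),\qquad\zeta=\sum_a\big(x^{(a)}\big)^2 ,
\end{equation}
where functions are multiplied site by site.

For the linear moose, the only non-zero weights are $w_{a-1,a}=f_a^2$. We may
take $x^{(a)}_j=1/f_a$ for $j<a$ and $0$ otherwise. Then
$\zeta=\sum_ax^{(a)}/f_a$, and
\begin{equation}
\Sigma=\sum_a\frac1{f_a^2}=\frac1{v^2}.
\end{equation}
Dividing the neutral block of the mass form by a constant multiplies $\rho$ by
that constant, divides $\Sigma$ by it, and leaves $v$ unchanged. So equality
in \eqref{main1} is attained for every $n$ and every $\rho$.

To find cutoffs we need all channels. Define operators on $V$ by
\begin{equation}
\E(D_xy,z)=\E(xy,z)-\E(yz,x)+\E(zx,y),\qquad C_{x,y}=2D_{xy}-D_xD_y .
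\end{equation}
Then $N_{x\tau_k}=D_x\otimes L_k$, where $L_k\tau_l=\epsilon_{klp}\tau_p$. The
curvature operator in \eqref{R} for the pair $x\tau_k,\ z\tau_p$ is
$C_{z,x}\otimes L_pL_k-C_{x,z}\otimes L_kL_p$. For the process
$x\tau_k,\ y\tau_l\to z\tau_p,\ z'\tau_q$ this gives
\begin{equation}
\frac{\M(0)}s=K\,(\delta_{kl}\delta_{pq}-\delta_{kp}\delta_{lq})
+K'(\delta_{kp}\delta_{lq}-\delta_{kq}\delta_{lp}),
\end{equation}
with $K=\E(y,C_{z,x}z')$ and $K'=\E(y,C_{x,z}z')$. As an operator on
$V\otimes V$, $\M(0)/s$ therefore equals
\begin{equation}\label{isospin}
2K,\qquad2K'-K,\qquad-K
\end{equation}
in the channels of isospin $0$, $1$ and $2$.

Suppose first that all $w_{ij}\ge0$. If $x\in V$ is the indicator function
$1_S$ of a set of sites, then $x^2=x$ and $D_xx=x$. The isosinglet made from
two such states has $\langle a_0\rangle=s/[16\pi\E(x,x)]$. A set and its
complement have the same $\E$, so
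\begin{equation}
\E(1_S,1_S)\ge\frac{\Lambda^2}{8\pi}
\end{equation}
for every non-empty proper subset $S$. Any function $x$ is a constant plus
$\sum_{k=1}^n\delta_k1_{S_k}$, with nested sets $S_k$ and $\delta_k\ge0$. For
non-negative weights $\E(1_{S_k},1_{S_l})\ge0$. Hence
\begin{equation}
\E(x,x)\ge\frac{\Lambda^2}{8\pi}\sum_k\delta_k^2
\ge\frac{\Lambda^2}{8\pi n}(x_0-x_n)^2 ,
\end{equation}
and \eqref{moose} gives $\Lambda^2\le n\Lambda_0^2$. The uniform linear moose
attains this value [8]. It is therefore optimal among all networks with
non-negative links.

Negative links do better. Take $n=2$, use units with $v=1$, and set
\begin{equation}
w_{01}=w_{12}=2\xi,\qquad w_{02}=1-\xi\qquad(\xi>0).
\end{equation}
This is the one-resonance model of [17], whose $s$-wave amplitudes were
studied in [9]. We need all of its channels. Put $p=1/(2\sqrt\xi)$ and
$r=\sqrt\xi/2$. The functions $x=(1,\frac12,0)$ and $y=(0,p,0)$ are
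orthonormal, and $x^2=x-ry$, $xy=y/2$, $y^2=py$. In this basis
\begin{equation}
D_x=\begin{pmatrix}1&-r\\-r&1\end{pmatrix},\qquad
D_y=\begin{pmatrix}r&0\\0&p\end{pmatrix},\qquad
4C_{x,y}=4C_{y,x}^T=\begin{pmatrix}0&1\\\xi&0\end{pmatrix},
\end{equation}
\begin{equation}
4C_{x,x}={\rm diag}(4-3\xi,\ 2-\xi),\qquad
4C_{y,y}={\rm diag}(2-\xi,\ 1/\xi).
\end{equation}
On the pairs of states $(x\otimes x,\ y\otimes y)$ and
$(x\otimes y,\ y\otimes x)$,
\begin{align}
4K&=\begin{pmatrix}4-3\xi&\xi\\\xi&1/\xi\end{pmatrix}
\oplus\begin{pmatrix}2-\xi&1\\1&2-\xi\end{pmatrix},\\
4K'&=\begin{pmatrix}4-3\xi&1\\1&1/\xi\end{pmatrix}
\oplus\begin{pmatrix}2-\xi&\xi\\\xi&2-\xi\end{pmatrix}.
\end{align}
These matrices provide a check of the sum rule. Computed directly, $\Sigma$ is
the sum of the entries of the first block of $2K-K'$, which is
$(1+\xi)^2/(4\xi)$. Formula \eqref{moose} gives $1+(p-r)^2$, which is the
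same.

Choose $\xi=(2+\sqrt7)/3$, so that $4-3\xi=-1/\xi$, and put
$\lambda=(\xi^2+\xi^{-2})^{1/2}\simeq1.678$. By \eqref{isospin}, the
isosinglet eigenvalues of $4\M(0)/s$ are $\pm2\lambda$, $2(3-\xi)$ and
$2(1-\xi)$. The isospin two eigenvalues are $-\frac12$ times these. The
isospin one eigenvalues are $\pm[(2-\xi)^2+\xi^{-2}]^{1/2}$, $1+\xi$ and
$3-3\xi$. The largest modulus is $2\lambda\simeq3.356$, in the $s$-wave, and
all the others are below $3$. Hence
\begin{equation}\label{block}
\Lambda^2=\frac4\lambda\,\Lambda_0^2>2.38\,\Lambda_0^2 .
\end{equation}

Two models can be joined by identifying the last site of one with the first
site of the other. The Goldstone lagrangian depends only on the products
$U_iU_j^{-1}$ within each part, so $G/H$ is a Riemannian product. The cutoff
is the smaller of the two cutoffs, and by \eqref{moose} the values of $1/v^2$
add. If the parts are scaled to have the same cutoff, their values of
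$\Lambda^2/(8\pi v^2)$ add as well. We join $\lfloor n/2\rfloor$ copies of
\eqref{block}, and one single link if $n$ is odd. The result has
$\Lambda^2>n\Lambda_0^2$ for every $n\ge2$, so it exceeds every linear moose
with the same $n$ and $v$.

Finally, let $\Lambda_*(n)$ be the supremum of the cutoff over all theories
\eqref{L} which satisfy \eqref{nu}, have no Higgs particle, and have $n_0=n$,
$\rho=1$ and a given $v$. This construction and \eqref{main2} give
\begin{equation}\label{final}
1.19\,(n-1)\ \le\ \frac{\Lambda_*(n)^2}{\Lambda_0^2}\ \le\ (3+\sqrt3)\,n .
\end{equation}

\section{Comments}

The square-root law of the linear moose is a general limit. With the same
numbers of massive bosons and the same low-energy parameters, no choice of
gauge group, mass matrix or charged scalars can raise the cutoff above that of
the uniform linear moose by more than a factor $(3+\sqrt3)^{1/2}<2.2$. This
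includes nonlocal mass terms of any size. The gain found in Section 6 does not
conflict with [10], where an average mass is held fixed instead of the Fermi
constant.

The inequality \eqref{main1}, the power of $d$ in \eqref{dbound} and the bound
for non-negative links are optimal. The best constant in \eqref{final} has not
been determined.

All statements concern tree amplitudes of the lagrangian \eqref{L} at leading
order in $s$. The scale $\Lambda$ is the actual tree unitarity cutoff when the
masses are small compared with it. For the vector bosons this can be arranged
by scaling all gauge couplings down at fixed mass form, which leaves $v$,
$\rho$ and $\Lambda$ unchanged. Corrections from masses comparable with
$\Lambda$ have not been estimated here.

The second condition in \eqref{nu} was used only in \eqref{step}. If the
neutrino also has positively charged partners, \eqref{main1} and \eqref{main2}
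remain valid with $2/v^2$ replaced by
$|\sum_a(\|\bar E_a\nu\|^2-\|E_a\nu\|^2)|$, provided this is non-zero, and with
$\rho/v^2$ still given by \eqref{vrho}.

\section*{Reference:}
\begin{description}
\item[{[1]}] C.N.Yang, R.L.Mills, Phys Rev {\bf 96} (1954) 191
\item[{[2]}] N.Wu, General gauge field theory and its application
(arXiv, July 1998)
\item[{[3]}] ATLAS Collaboration, Phys Lett {\bf B716} (2012) 1;
CMS Collaboration, Phys Lett {\bf B716} (2012) 30
\item[{[4]}] C.H.Llewellyn Smith, Phys Lett {\bf B46} (1973) 233;
J.M.Cornwall, D.N.Levin, G.Tiktopoulos, Phys Rev {\bf D10} (1974) 1145
\item[{[5]}] J.Jeong, P.Ko, Y.-H.Zheng, Explicit conditions for diagnosing
tree-level unitarity (arXiv:2605.12057)
\item[{[6]}] C.Cs\'aki, C.Grojean, H.Murayama, L.Pilo, J.Terning, Gauge
theories on an interval: unitarity without a Higgs (hep-ph/0305237)
\item[{[7]}] B.W.Lee, C.Quigg, H.B.Thacker, Phys Rev {\bf D16} (1977) 1519
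\item[{[8]}] R.S.Chivukula, H.-J.He, Phys Lett {\bf B532} (2002) 121;
R.Casalbuoni, Deconstructed Higgsless models (hep-ph/0509165), Section 4
\item[{[9]}] A.Falkowski, C.Grojean, A.Kami\'nska, S.Pokorski, A.Weiler,
If no Higgs then what? (arXiv:1108.1183)
\item[{[10]}] Y.Kahn, J.Thaler, Locality in theory space (arXiv:1202.5491)
\item[{[11]}] M.Chanowitz, M.Golden, H.Georgi, Phys Rev {\bf D36} (1987) 1490
\item[{[12]}] J.F.Gunion, H.E.Haber, J.Wudka, Phys Rev {\bf D43} (1991) 904
\item[{[13]}] M.S.Chanowitz, M.K.Gaillard, Nucl Phys {\bf B261} (1985) 379;
H.-J.He, Y.-P.Kuang, X.Li, Phys Lett {\bf B329} (1994) 278
\item[{[14]}] R.Alonso, E.E.Jenkins, A.V.Manohar, Phys Lett {\bf B754} (2016)
335; R.Nagai, M.Tanabashi, K.Tsumura, Y.Uchida, Symmetry and geometry in
generalized Higgs effective field theory (arXiv:1904.07618)
\item[{[15]}] K.Nomizu, Amer J Math {\bf 76} (1954) 33; S.Kobayashi, K.Nomizu,
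Foundations of Differential Geometry, Vol.~II (Interscience, 1969), Chapter X
\item[{[16]}] I.Vaisman, Ann Mat Pura Appl {\bf 132} (1982) 1;
P.Gauduchon, Math Ann {\bf 267} (1984) 495
\item[{[17]}] R.Casalbuoni, S.De Curtis, D.Dominici, R.Gatto, Phys Lett
{\bf B155} (1985) 95
\end{description}

\end{document}
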